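\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\SM}{\mathrm{SM}^{\circ}}
\newcommand{\MI}{\mathrm{MI}_{\PP^{2n+1}}(k)}
\newcommand{\lra}{\longrightarrow}

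\begin{document}
\title[Disconnected moduli spaces of instanton bundles]{Disconnected moduli spaces of symplectic instanton bundles on $\PP^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of symplectic instanton bundles on $\PP^{2n+1}$ can be disconnected. For every sufficiently large charge, the number of its connected components is unbounded as $n$ varies. The new components are smooth. They parameterize a family of instanton bundles which we construct from line bundles on the K3 covers of Enriques surfaces.
\end{abstract}
\maketitle

\section{Introduction}
Instanton bundles on $\PP^3$ are the algebraic counterparts of self-dual Yang--Mills fields on the four-sphere. Salamon \cite{Sa} extended this twistor correspondence to quaternionic projective spaces. This led Okonek and Spindler \cite{OS} to introduce instanton bundles of rank $2n$ on $\PP^{2n+1}$. We write $\MI$ for the moduli space of stable \emph{symplectic} instanton bundles of charge $k$. The basic questions about these spaces concern smoothness, connectedness and rationality. For $n=1$, we refer to \cite{JV} and \cite{Ti}.

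For $n\ge2$, Ancona and Ottaviani showed that the moduli space of all instanton bundles is smooth and irreducible in charge two, but may be singular \cite{AO1} or reducible \cite{AO2} in higher charge. In the symplectic case, Dionisi \cite{Di} computed the tangent space at the special instanton bundles, and Costa and Ottaviani \cite{CO} proved that the moduli space of monads is affine. The work closest to ours is that of Costa, Hoffmann, Mir\'o-Roig and Schmitt \cite{CHMS}. They studied the families of 't Hooft and of Rao--Skiti (RS) instanton bundles, and deduced the reducibility of $\MI$ from a conjecture of Ottaviani, which they checked in several cases. These results leave connectedness open. We show that it fails.

\begin{thm}\label{main}
There is an integer $k_0$ with the following property. For every $k\ge k_0$ and every $c\ge1$, there are infinitely many $n$ such that $\MI$ has at least $c$ connected components which are smooth of dimension $4n^2+8n+12$. These components contain neither 't Hooft nor RS-instanton bundles.
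\end{thm}

The proof gives no explicit values of $k_0$ or $n$. It does not address a fixed small $n$, or deformations through non-symplectic bundles.

Here is the construction. Let $Y\subset\PP^{k-1}$ be an Enriques surface, $X$ its K3 cover, and $M$ a line bundle on $X$ whose norm is $K_Y$. Beauville (\cite{Be}, Lemma 5.9) observed that $H^1(X,M)$ is a symplectic vector space. We use it as the middle term of a monad on the projective space of lines in $H^1(X,M(-1))$. When $-M^2$ is large, these monads fill an open subset of the moduli space. The main difficulty is to show that this subset can also be closed. For this, we have to control all degenerations of the surface and of its embedding. We do so when $M$ is a high power of a suitable line bundle.

Section 2 translates monads into graded modules. In Section 3, we construct the Enriques instanton bundles and prove openness (Proposition \ref{open}). Section 4 deals with their limits and settles the case in which $X$ has good reduction (Proposition \ref{good}). In Section 5, we exclude bad reduction (Proposition \ref{bad}) and prove Theorem \ref{main}.

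\subsection*{Notation}
The ground field is $\CC$, and $\PP(V)$ is the space of lines in $V$. Stability means slope stability. The lattice $E_8$ is negative definite, and $U$ is the hyperbolic plane. In Sections 3 and 4, \emph{bounded} means bounded by a constant depending only on $k$, and \emph{large} means larger than such a constant.

\section{Symplectic instanton bundles}
\begin{defn}\label{module}
Let $I$, $V$, $W$ be vector spaces of dimensions $k$, $2n+2$, $2n+2k$, with a symplectic form on $W$. An \emph{instanton module} is a bilinear map $I\times V\to W$, $(u,x)\mapsto ux$, such that

i) $\langle ux,u'x\rangle=0$ for all $u,u',x$;

ii) $ux\ne0$ whenever $u\neq0$ and $x\ne0$.
\end{defn}

Let $u\in I$ act from $W$ to $V^*$ by $(uw)(x)=\langle w,ux\rangle$. Condition i) says that $V\oplus W\oplus V^*$ is a graded module over the symmetric algebra of $I$. The two conditions together say that
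\[
I\otimes\cO(-1)\lra W\otimes\cO\lra I^*\otimes\cO(1)
\]
is a symplectic monad on $\PP(V)$. Its cohomology $E$ is a \emph{symplectic $k$-instanton bundle} if it is trivial on a general line, and then $H^0(E)=0$. The bundle $E$ is trivial on the line through $x$ and $y$ if and only if the form
\[
q_{xy}(u,u')=\langle ux,u'y\rangle
\]
is non-degenerate. In that case, its sections on this line are the elements of $(Ix+Iy)^\perp\subset W$.

Let $\SM$ be the scheme of instanton modules on fixed spaces $I,V,W$. The open subset where $E$ is a stable instanton bundle is a principal bundle over $\MI$, with group $(\GL(I)\times\Sp(W))/\{\pm1\}$. For these facts, see \cite{OS} and \cite{CHMS}, Sections 2 and 4. The following elementary criterion for stability will suffice.

\begin{lemma}\label{stable}
If $n\ge3k$, then a symplectic $k$-instanton bundle $E$ is stable.
\end{lemma}
\begin{proof}
Otherwise, $E$ has a proper nonzero saturated subsheaf $F$ of degree zero. The same holds for $F^\perp$, so we may assume that $F^\perp$ has rank at least $n$. Let $x,y,z$ be general points. Then $F$ and $F^\perp$ are trivial subbundles on the three lines joining them.

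Let $\varphi\ne0$ and $\psi$ be sections of $F$ and $F^\perp$ on the line $xy$, viewed as vectors in $W$. The section on $xz$ which agrees with $\varphi$ at $x$ is $\varphi+ax$, for some $a\in I$. We have $a\ne0$, because $H^0(E)=0$. Likewise, $\psi$ continues along $yz$ as $\psi+by$. These two sections are orthogonal at $z$, which gives $q_{xy}(a,b)=0$. Thus $b$ stays in a hyperplane when $\psi$ varies.

Since $b$ is determined by $\langle\psi+by,Iz\rangle=0$, there is some $u\ne0$ with $\langle\psi,uz\rangle=0$ for all $\psi$. For fixed $u$, this confines $z$ to a vector space of dimension at most $n+2k$. Hence $2n+2\le(n+2k)+(k-1)$, a contradiction.
\end{proof}

\section{Enriques instanton bundles}
Let $Y$ be an Enriques surface, $\pi\colon X\to Y$ its K3 cover, and $\sigma$ the covering involution. We have $\Num(Y)\cong U\oplus E_8$. The invariant and anti-invariant sublattices of $H^2(X,\ZZ)$ are
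\[
\Lambda^+=\pi^*\Num(Y),\qquad \Lambda^-\cong U\oplus U(2)\oplus E_8(2).
\]
The period map identifies the ten-dimensional deformation space of $Y$ with an open subset of the period domain of $\Lambda^-$ (\cite{BHPV}, Chapter VIII). The map $\pi_*$ sends $\Lambda^-$ to $\{0,K_Y\}$, and it sends both standard basis vectors $e,f$ of the summand $U$ to $K_Y$ (\cite{Be}, Corollary 5.5).

\begin{defn}
An \emph{Enriques datum} $(Y,M)$ consists of an Enriques surface $Y\subset\PP(I^*)$, embedded by a complete linear system $|L|$, and a line bundle $M$ on $X$ with $\Nm(M)\cong K_Y$. We put $H=\pi^*L$ and measure degrees on $X$ by $H$. The datum is \emph{general} if $M\cdot\Gamma=0$ for every curve $\Gamma\subset X$ of degree at most $2H^2$.
\end{defn}

Note that $H^2=4k-4$, $\sigma^*M\cong M^{-1}$ and $M\cdot H=0$. Being general is an open condition. If $(Y,M)$ is a datum, then so is $(Y,M^j)$ for odd $j$.

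Let $N$ be the normal bundle of $Y$. The Euler sequence gives $H^1(N)=0$ and $h^0(N)=k^2+9$, and shows that $H^0(N)\to H^1(T_Y)$ is onto. By the description of the period map, $M$ deforms along a smooth hypersurface of the deformation space. So the data, taken up to $\sigma$, form a smooth space of dimension $k^2+8$ which is unramified over the Hilbert scheme. We call its connected components \emph{deformation classes}. They are irreducible.

An effective divisor $D$ on $X$ satisfies $D^2\ge-2(D\cdot H)^2$. Projecting to the negative definite space $H^\perp\subset\Pic(X)_{\mathbb R}$, we obtain:
\begin{equation}\label{star}
\parbox{0.82\textwidth}{If $-M^2$ is large, no nonzero multiple of $M$ is the difference of two effective divisors of bounded degree.}
\end{equation}
In particular, $M^m(iH)$ has neither $H^0$ nor $H^2$ for $m\ne0$ and bounded $|i|$. From now on, $-M^2$ is large.

The norm is a non-degenerate quadratic form on $\cF=\pi_*M$ with values in $K_Y$. We put
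\[
V=H^1(X,M(-H)),\qquad W=H^1(X,M).
\]
Serre duality on $Y$ gives a symplectic form on $W$, well defined up to a scalar, and identifies $V^*$ with $H^1(X,M(H))$. By Riemann--Roch, $\dim V=2n+2$ and $\dim W=2n+2k$, where
\begin{equation}\label{n}
-M^2=4(n+k+1).
\end{equation}
Multiplication by $I=H^0(Y,L)$ satisfies Condition i) of Definition \ref{module}. If it also satisfies ii), we call it an \emph{Enriques module}.

\begin{prop}\label{exist}
A general datum defines an Enriques module, and the cohomology of its monad is a stable symplectic $k$-instanton bundle.
\end{prop}
\begin{proof}
Let $C\subset X$ be the divisor of $u\in I\setminus\{0\}$. The kernel of $u\colon V\to W$ is $H^0(M|_C)$. The ample divisor $C$ is $1$-connected, and $M$ has degree zero on all its components. Hence $h^0(\cO_C)=1$, and $M|_C$ has a nonzero section only if it is trivial (\cite{BHPV}, II.12). In that case, its norm $K_Y|_{\pi(C)}$ would be trivial, too. This would give $h^0(\cO_C)=2$. So ii) holds.

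Similarly, the kernel of a nonzero $g\in H^0(Y,2L)$, acting from $V$ to $V^*$, consists of sections of $M(H)$ on the divisor of $g$. Filtering by the components of this divisor, we see that the kernel has bounded dimension. Since $n$ is large, some $x\in V$ lies in none of these kernels. Then the map $V\to H^0(Y,2L)^*$, $y\mapsto(g\mapsto(gx)(y))$, is onto. Choose $y$ which maps to a sum of evaluations at $k$ general points of $Y$. The form $q_{xy}$ is non-degenerate. Stability follows from Lemma \ref{stable}.
\end{proof}

\begin{prop}\label{open}
{\rm i)} An Enriques module determines $Y$ and $\{M,M^{-1}\}$.

{\rm ii)} The Enriques modules coming from one deformation class form a smooth open subset of $\SM$ of dimension $k^2+8+\dim(\GL(V)\times\Sp(W))$.
\end{prop}
\begin{proof}
On $\PP(I^*)\times\PP(I^*)$, the tautological map
\[
\mathcal R=\cO(-1,0)\oplus\cO(0,-1)\lra I^*\otimes\cO
\]
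drops rank along the diagonal $\Delta$, which has the expected codimension $k-1$. We use one of the associated Eagon--Northcott type complexes (\cite{Ei}, Theorem A2.10), twisted by $\cO(1,1)$:
\[
\cK^\bullet\colon\quad S^2\mathcal R(1,1)\to I^*\otimes\mathcal R(1,1)\to\textstyle\bigwedge^2I^*(1,1)\to\bigwedge^4I^*(2,2)\to\bigwedge^5I^*\otimes\mathcal R^*(2,2)\to\cdots.
\]
It lives in degrees $0,\dots,k-1$ and resolves $\cO_\Delta(k)$. The derived dual of $\cF$ on $\PP(I^*)$ is $\cF(k)[3-k]$. So, for two data,
\[
\mathbb H^{i+2}\bigl((\cF\boxtimes\cF')\otimes\cK^\bullet\bigr)=\Ext^i_{\PP(I^*)}(\cF,\cF').
\]
By \eqref{star} and the K\"unneth formula, the terms of this complex have only $H^2$. Therefore, $\Ext^0$ and $\Ext^1$ are the first two cohomology groups of
\begin{multline}\label{cx}
(V\otimes V'^*)\oplus(W\otimes W')\oplus(V^*\otimes V')\\
\lra I^*\otimes\bigl((W\otimes V'^*)\oplus(V^*\otimes W')\bigr)
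\lra{\textstyle\bigwedge^2}I^*\otimes V^*\otimes V'^*.
\end{multline}
The maps are given by the multiplications. The kernel of the first one is the space of homomorphisms between the two graded modules. An isomorphism of modules thus yields a nonzero map $\cF\to\cF'$. This forces $Y=Y'$. Since $\pi^*\cF=M\oplus M^{-1}$ is a sum of line bundles of degree zero, i) follows.

Now take $\cF'=\cF$. Exchanging the two factors acts on \eqref{cx}. One of the two eigencomplexes is
\begin{equation}\label{def}
\mathfrak{gl}(V)\oplus S^2W\lra I^*\otimes V^*\otimes W\lra{\textstyle\bigwedge^2}I^*\otimes S^2V^*.
\end{equation}
Its maps are the infinitesimal action of $\GL(V)\times\Sp(W)$ and the linearized equations of $\SM$. Let $T$ be its middle cohomology.

The cohomology sheaves of $(\cF\boxtimes\cF)\otimes\cK^\bullet$ are
\[
\mathcal Ext^q(\cF,\cF)=\cF\otimes\cF\otimes K_Y^{-1}\otimes\textstyle\bigwedge^qN.
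\]
The exchange acts by $(-1)^i$ on $\mathcal Tor_i(\cO_Y,\cO_Y)=\bigwedge^iN^*$. So, up to a sign independent of $q$, it acts on the above sheaf as $(-1)^q$ times the transposition of $\cF\otimes\cF$. The identity of $\cF$ lies in $S^2\cF\otimes K_Y^{-1}$. It does not belong to \eqref{def}, because its middle component lies in $\bigwedge^2W$. Hence \eqref{def} selects
\[
{\textstyle\bigwedge^2}\cF\otimes K_Y^{-1}=K_Y\quad(q=0),\qquad
S^2\cF\otimes K_Y^{-1}\otimes N=N\oplus(\pi_*M^2\otimes N)\quad(q=1).
\]
We have $H^0(K_Y)=H^1(K_Y)=0$. The bundle $N$ embeds into a sum of bounded powers of $L$, so $H^0(\pi_*M^2\otimes N)=0$. Consequently, the first map in \eqref{def} is injective, and $T\subset H^0(N)$.

An element of $T$ deforms $\cF$ to a vector bundle on the corresponding first order deformation of $Y$. Then $M\oplus M^{-1}$ deforms with $X$, so the obstruction to deforming $M$ vanishes. This proves $\dim T\le k^2+8$.

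On the other hand, the data defining Enriques modules, together with a basis of $V$ and a symplectic basis of $W$, are locally parameterized by a manifold of the dimension stated in ii). Its map to $\SM$ has discrete fibers, by i) and the injectivity just proved. So $\SM$ is smooth of this dimension along the image, and the map is open.
\end{proof}

\section{Limits of Enriques instanton bundles}
Let $R=\CC[[t]]$ be the completed local ring of a smooth curve, and let $K$ be its field of fractions. We freely replace $K$ by finite extensions. The subscript $0$ on a scheme or sheaf denotes the special fiber.

In this section, $(Y,M)$ is a datum over $K$ whose module has a limit in $\SM$. In other words, we are given lattices $I_R$, $V_R$, $W_R$ with $I_RV_R\subset W_R$, such that the suitably scaled form is unimodular on $W_R$, and such that the reduction modulo $t$ is an instanton module. Elements of $I_R\setminus tI_R$ are called \emph{primitive}. Let $\cY$ be the closure of $Y$ in $\PP(I_R^*)$.

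\begin{lemma}\label{net}
Let $\fn\subset I$ be a net without base points on $Y$, and let $\rho\colon X\to\PP(\fn^*)$ be the resulting finite map. Put $\fn_R=\fn\cap I_R$. Then $\rho_*M(2H)$ extends to a vector bundle $\cG$ on $\PP(\fn_R^*)$ which is globally generated on every line of the special fiber. Moreover, $H^1(\cG(-3))=V_R$ and $H^1(\cG(-2))=W_R$.
\end{lemma}
\begin{proof}
The Beilinson monad of $\rho_*M(H)$ is the generic fiber of the complex
\[
V_R\otimes\Omega^2(2)\lra W_R\otimes\Omega^1(1)\lra V_R^*\otimes\cO,
\]
whose maps are given by multiplication (\cite{EFS}, Section 6). At every point, the first map is injective and the second is surjective, by Definition \ref{module}, ii). Let $\cG(-1)$ be its cohomology. The formulas for $H^1$ follow at once. On a line $\ell=\{u=0\}$ in the special fiber, $H^1(\cG(-1)|_\ell)$ is the cokernel of $u\colon W_0\to V_0^*$, which is zero.
\end{proof}

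\begin{lemma}\label{tube}
Let $u\in I_R$ be primitive, and let $D$ be an effective divisor on $X$. If the closure of $\pi(D)$ meets $\cY_0$ only inside $\{u=0\}$, then $(M+2H)\cdot D\ge0$.
\end{lemma}
\begin{proof}
We may assume that $D$ is integral. Complete $u$ to a net by two general elements of $I_R$. This net has no base points on $Y$ or on the closure of $\pi(D)$. So $\rho$ extends to a projective model of $D$, and maps its special fiber into a line. The pullback of $\cG$ is nef on the special fiber, hence on $D$. The line bundle $M(2H)|_D$ is a quotient of it.
\end{proof}

\begin{lemma}\label{span}
Some irreducible component of $\cY_0$ lies in no hyperplane. Hence $K(Y)$ has a discrete valuation $w$ over that of $K$, such that
\[
I_R=\{\,u'\in I\mid w(u'/u)\ge0\,\}\qquad\text{for every primitive }u.
\]
\end{lemma}
\begin{proof}
Suppose that there is no such component. Then a product of at most $2k-2$ primitive elements vanishes on the support of $\cY_0$. As $\cY_0$ belongs to a fixed Hilbert scheme, we get a relation
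\[
l_1\cdots l_s=tg\quad\text{on }Y,
\]
with $l_i$ primitive, $g\in S^sI_R$, and $s$ bounded.

Choose a primitive $u_0$ whose divisor on $X$ is smooth, and an $R$-linear left inverse $p$ of $u_0\colon V_R\to W_R$. Put $T_u=p\circ u\in\mathrm{End}(V_R)$. The identity $u_0T_ux=ux$ holds on a subspace of $V$ of codimension at most $2k-2$. Write $g$ as a combination of ordered monomials in a basis of $I_R$, and set
\[
\Phi=T_{l_1}\cdots T_{l_s}-t\,g(T).
\]
Then $u_0^s\Phi(x)=0$ in $H^1(M((s-1)H))$ for all $x$ in a subspace of bounded codimension. Restriction to the divisor of $u_0$ shows that the kernel of $u_0^s$ has bounded dimension. So $\Phi$ has bounded rank.

Modulo $t$, however, each $T_{l_i}$ has a kernel of dimension at most $2k-2$. So the rank of $\Phi$ is at least $2n+2-s(2k-2)$. This is impossible, since $n$ is large.

For $w$, take a valuation centered at the generic point of the component.
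\end{proof}

The next lemma compares $\cG$ with the extension of $M$ to another model of $X$.

\begin{lemma}\label{surface}
Let $\cZ$ be an open subscheme of a projective $R$-model of $X$. Assume that $\cZ$ is smooth over $R$, has generic fiber $X$, and that $\cZ_0$ is dense and open in a smooth connected projective surface $S$. Let $u_0,u_1,u_2\in I$ define a morphism $\cZ\to\PP^2_R$ whose reduction extends to a finite morphism $S\to\PP^2$. Let $h$ be the pullback of a line to $S$. Then there are a divisor class $\nu$ and an effective divisor $\Delta$ on $S$ such that:

{\rm i)} $\nu+\Delta$ agrees on $\cZ_0$ with the extension of $M(2H)$;

{\rm ii)} $\nu\cdot h$ and $\Delta\cdot h$ lie between $0$ and $2H^2$;

{\rm iii)} $\nu\cdot\Gamma\ge0$ for every curve $\Gamma\subset S$ which maps to a line;

{\rm iv)} $\nu$ is nef, unless the lattice $\sum Ru_i$ is proportional to $I_R\cap\sum Ku_i$.
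\end{lemma}
\begin{proof}
Apply Lemma \ref{net} to $\fn=\sum Ku_i$. The quotient $\rho^*\cG\to M(2H)$ defines a map $X\to\PP(\cG^*)$. It extends to the generic point of $\cZ_0$ and gives a rational map $S\dashrightarrow\PP(\cG_0^*)$. Let $\nu$ be the pullback of $\cO(1)$. If the lattices are proportional, the induced map from $S$ to the plane is the given one. Otherwise, its image lies in a line. Since $\cO(1)$ is nef over every line, iii) and iv) follow by resolving the rational map.

On $X$, the pullback of $\cO(1)$ is identified with $M(2H)$. Scale this identification so that it is an isomorphism at the generic point of $\cZ_0$. It restricts to a rational homomorphism from $\nu$ to $M(2H)$ on $\cZ_0$. Let $\Delta$ be the closure of its divisor. Then i) holds.

Let $C\subset X$ and $C_0\subset S$ be cut out by a general $\CC$-linear combination of the $u_i$. The closure of $C$ in $\cZ$ is smooth over $R$. The curve $C_0$ meets $\Delta$ only in general points of its components. Choose a regular projective model of $C$ which maps both to the given model of $X$ and to $\PP(\cG^*)$. Its special fiber lies over a line. So the pullback $\cN$ of $\cO(1)$ is nef on that fiber, of total degree $2H^2$, and $\cN\cdot C_0=\nu\cdot h$.

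Over $\cZ$, we have $\cN=M(2H)(-\sum F_p)$, where $F_p$ is supported on the exceptional curves over $p\in C_0\cap\cZ_0$. Let $m_\Gamma$ be the multiplicity of such a curve $\Gamma$ in the fiber. Since $F_p$ has degree zero on the whole fiber,
\[
(\Delta\cdot C_0)_p=F_p\cdot C_0=-\sum_{\Gamma\mapsto p}m_\Gamma\,F_p\cdot\Gamma=\sum_{\Gamma\mapsto p}m_\Gamma\,\cN\cdot\Gamma\ge0.
\]
Therefore $\Delta$ is effective, and $\nu\cdot h+\Delta\cdot h\le2H^2$.
\end{proof}

\begin{lemma}\label{sub}
Let $(Y',M')$ be a datum over $\CC$ with $-M'^2$ large, and let $\rho\colon X'\to\PP^2$ be given by a general net in $I$. Then every nonzero subsheaf of $\rho_*M'(2H)$ of non-negative degree has full rank.
\end{lemma}
\begin{proof}
We first note that $X'\times_{\PP^2}X'$ has three components: the diagonal, the graph of $\sigma$, and one more. Indeed, fix a general curve $C\in\pi^*|L|$. The triples consisting of points $x,x'\in C$ with $\pi(x)\ne\pi(x')$ and a hyperplane section of $\pi(C)$ through their images form an irreducible variety. By Bertini's theorem, it stays irreducible over a general pencil. The third component is thus invariant under $1\times\sigma$. As a correspondence, it sends the class of $M'$ to zero.

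Let $Z$ be the Galois closure of $\rho$, with its maps $p_i\colon Z\to X'$. The pullback of $\rho_*M'(2H)$ to $Z$ embeds into $\bigoplus p_i^*M'(2H)$, with the same rank. Consider the Pl\"ucker coordinates of a nonzero subsheaf of non-negative degree and smaller rank. The Galois group is transitive on the $p_i$, so at least two coordinates are nonzero. By the exchange lemma, there are two whose index sets differ by replacing one index $i$ by another index $i'$. Their divisors have bounded degree, and their difference has class $p_i^*M'-p_{i'}^*M'$. By the first paragraph, $p_{i*}$ maps this class to $\deg(p_i)M'$ or to $2\deg(p_i)M'$. This contradicts \eqref{star}.
\end{proof}

We use the following form of the theorems of Kulikov, Persson--Pinkham and Shepherd-Barron (\cite{Ku}, \cite{PP}, \cite{SB}). After a finite extension, $X$ has a regular proper model $\cX$, an algebraic space, whose special fiber is either a K3 surface or a union of ruled surfaces. In the first case, we say that $X$ has \emph{good reduction}. One can then arrange that $H$ is nef on $\cX_0$. The special fiber of $\overline\cX=\mathrm{Proj}\bigoplus H^0(\cX,mH)$ is obtained from $\cX_0$ by contracting the $(-2)$-curves orthogonal to $H$.

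A \emph{chamber} is a connected component of the positive cone of $\Num(Y)_{\mathbb R}$ with all the hyperplanes $a^\perp$ removed, where $a\in\Num(Y)$ and $-4\le a^2<0$. Chambers are open convex cones. If one class in a chamber is ample, all of them are. If $A$ and $L-7A$ are ample, then $L$ is very ample by Reider's theorem (\cite{BHPV}, IV.11).

\begin{prop}\label{good}
Assume that $A$ and $L-7A$ lie in one chamber, for some $A\in\Num(Y)$, and that $M=P^j$ for a datum $(Y,P)$ and a large odd $j$. If $X$ has good reduction, then $(Y,M)$ extends to a datum over $R$, and the limit module is the Enriques module of its special fiber.
\end{prop}
\begin{proof}
\emph{Step 1: $H$ is ample on $\cX_0$.} Identify $H^2(\cX_0,\ZZ)$ with the cohomology of a nearby fiber, so that $\Lambda^+\subset\Pic(\cX_0)$. Let $\Gamma\subset\cX_0$ be a $(-2)$-curve, and put $a=\pi_*\Gamma\in\Num(Y)$. By the Hodge index theorem, the component of $\Gamma$ in $\Lambda^-_{\mathbb Q}$ has non-positive square. So $a^2\ge-4$, and $a$ is either zero or has constant nonzero sign on the chamber.

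This has two consequences. First, all classes in the chamber descend to ample classes on $\overline\cX_0$. By Saint-Donat's theorems \cite{SD}, $3\pi^*A$ is very ample there, and $H-6\pi^*A$, being a sum of two ample classes, is base point free. So $H$ generates $2$-jets on $\overline\cX_0$. Second, the contracted curves lie in $\Lambda^-$. Any two $(-2)$-vectors in $U\oplus U(2)\oplus E_8(2)$ have even product, so these curves are disjoint. Hence $\overline\cX_0$ has only nodes.

The valuation given by $\cX_0$ is the only divisorial valuation over that of $K$ with non-ruled residue field. So $\sigma$ preserves it, and acts on $\overline\cX$ and $H$. It fixes every node, since the vanishing cycles are anti-invariant.

Suppose that there is a node. Since $\sigma$ acts freely on $X$, we can find formal coordinates in which
\[
\overline\cX\colon\ x^2+y^2+z^2=t^{2m},\qquad \sigma(x,y,z)=(-x,-y,-z).
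\]
Blow up the ideal $(x,y,z,t^m)$ and remove the strict transform of $\overline\cX_0$. We get a smooth $R$-scheme $\cZ$. Its special fiber is the affine quadric $Q=\{x^2+y^2+z^2=1\}$, with closure $S\cong\PP^1\times\PP^1$ and $\Pic(Q)=\ZZ$.

The extension of $H$ is trivial on $Q$, but that of $P$ is not. Indeed, $\Nm(P)=K_Y$ means that $P\otimes\sigma^*P$ has an anti-invariant generator. After scaling, it is a generator on $\cZ$. A generator $s$ of $P|_Q$ would give the invariant generator $s\otimes\sigma^*s$, whereas all units on $Q$ are constant. So the class of $M(2H)$ in $\Pic(Q)$ has absolute value at least $j$.

Choose a generator of $H$ at the node which is an eigenvector of $\sigma$. Put $d=2$ if it is invariant, and $d=1$ otherwise. By $2$-jet generation and Nakayama's lemma, we can choose $u_0,u_1,u_2\in I$ which are congruent modulo $(x,y,z)^3$ to $(x+iy)^d$ and to two general forms of degree $d$. After a small $t$-adic perturbation, they have no common zero on $X$. Lemma \ref{surface} applies to them. The curve $\{x+iy=0\}$ on $S$ consists of one line from each ruling. By ii) and iii) of that lemma, $\nu$ and $\Delta$ have bounded bidegrees. So $j$ is bounded, a contradiction.

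\emph{Step 2: The lattice $I_R$.} We now know that $\cX=\overline\cX$ is smooth and projective. The fixed scheme of $\sigma$ is smooth over $R$, hence empty. So $\cX/\sigma$ is a family of Enriques surfaces. The bundles $L$ and $M$ extend, $L$ is relatively very ample, and we obtain a datum over $R$. Let $I'=H^0(\cX/\sigma,L)$.

Suppose that $I'$ is not proportional to $I_R$. Then there are $u,u'\in I'\setminus tI'$ which need different powers of $t$ to become primitive in $I_R$. Let $u_1,u_2\in I'$ be general. For one of the choices $u_0=u$ or $u_0=u'$, Lemma \ref{surface}, iv), applies to $\cZ=\cX$. It gives $M=\nu+\Delta-2H$ on $\cX_0$ with $\nu$ nef, hence effective. This contradicts \eqref{star}. After rescaling $I_R$ and $V_R$ by inverse powers of $t$, we may assume $I_R=I'$.

\emph{Step 3: The lattices $V_R$ and $W_R$.} Choose a net in $I_R$ with general reduction. It defines a finite flat map $\rho\colon\cX\to\PP^2_R$. The vector bundles $\cG$ and $\rho_*M(2H)$ have the same generic fiber. A suitable multiple of this identification extends to a homomorphism $\cG\to\rho_*M(2H)$ which is nonzero modulo $t$. The image of $\cG_0$ has non-negative degree by Lemma \ref{net}, hence full rank by Lemma \ref{sub}. As the degrees agree, the homomorphism is an isomorphism. Taking $H^1$ of the twists by $-3$ and $-2$, we see that $V_R$ and $W_R$ agree with $H^1(\cX,M(-H))$ and $H^1(\cX,M)$, up to a common scalar. This proves the proposition.
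\end{proof}

\section{Connected components of the moduli space}
If $X$ has bad reduction, we will construct a divisor which violates Lemma \ref{tube}. The order of the choices is essential. We first fix a family of Enriques surfaces and extract a constant $\delta$ from it. Then we choose $L$, then $P$, and finally $j$.

Choose an Enriques surface with a very ample class $A$ which lies in a chamber. Let $B$ be a smooth irreducible variety, \'etale over the corresponding component of the Hilbert scheme, over which the surfaces and their K3 covers form families $X_B\to Y_B\to B$.

A \emph{chart} consists of morphisms of affine schemes of finite type
\[
\widetilde\cU\lra\cU\lra T,
\]
the first an \'etale double cover and the second smooth of relative dimension two, together with an open subset $T^\circ\subset T$, a smooth morphism $T^\circ\to B$, and an open embedding of $\cU|_{T^\circ}$ into $Y_B\times_BT^\circ$ which identifies the double covers. We fix affine coordinates on $\cU$.

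\begin{lemma}\label{charts}
After shrinking $B$, there are finitely many charts with the following property. Let $b\in B(K)$, and let $w$ be a discrete valuation of $K(Y_b)$ over that of $K$. After a finite extension of $K$ and an extension of $w$, one of the schemes $T$ has an $R$-point, with generic point in $T^\circ$ over $b$, such that $w$ has a center on $\cU_R$.
\end{lemma}
\begin{proof}
Apply weak toroidalization (\cite{ADK}, Theorem 1.1) to a projective compactification of $Y_B\to B$. It gives a birational model $Y'\to B'$ which is a toroidal morphism of smooth projective varieties with strict normal crossing boundaries. The interior of $Y'$ is an open subset of $Y_B$. We shrink $B$ so that it lies in the interior of $B'$ and all its fibers meet the interior of $Y'$.

Cover $Y'$ by finitely many small affine open sets $Z$, each mapping to an affine open set $B''\subset B'$. Let $x_1,\dots,x_r$ and $\beta_1,\dots,\beta_m$ be equations of the boundary components on $Z$ and $B''$. In multi-index notation, $\beta_i=\varepsilon_ix^{a_i}$ with units $\varepsilon_i$. The double cover is \'etale over the interior. Since $Z$ is small, we may assume that it is given by a square root of $\varepsilon x^{a}$, with a unit $\varepsilon$. Put
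\[
T_1=\{\,(b,c,e)\in B''\times\mathbb A^r\times\mathbb G_m^m\mid\beta_i(b)=e_ic^{a_i}\text{ for all }i\,\}.
\]
This scheme is smooth, and $c_1\cdots c_r=0$ is a normal crossing divisor on it. Consider the map
\[
Z\times\mathbb G_m^r\lra T_1,\qquad c_i=x_i/z_i,\quad e_i=\varepsilon_iz^{a_i},
\]
where $z_1,\dots,z_r$ are the coordinates on the torus. The logarithmic cotangent bundle of $T_1$ is the direct sum of that of $B''$ and the span of the $d\log c_i$. As $Z\to B''$ is toroidal, its pullback is a subbundle of the logarithmic cotangent bundle of the source. The boundary equations correspond up to units, so the ordinary and the logarithmic relative differentials agree. Hence the map is smooth. Its fiber over a point with $c_1\cdots c_r\ne0$ is the interior of the fiber of $Z$.

Let $\cU\to T$ be its base change under the substitution of $c_i^2$ for $c_i$. Let $\widetilde\cU$ be given by a square root of $\varepsilon z^a$. This is a chart, with $T^\circ=\{b\in B,\ c_1\cdots c_r\neq0\}$.

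Given $w$, properness yields a center in some $Z$. After a finite extension, there are $c_i\in R$ with $w(c_i^2)=w(x_i)$. Then $z_i=x_i/c_i^2$ is a unit for $w$, and $e_i=\beta_i(b)/c^{2a_i}$ is a unit of $R$. This gives the required point and center.
\end{proof}

We call $\tau\in T(\CC)$ \emph{ruled} if every component of $\widetilde\cU_\tau$ is birational to a ruled surface.

\begin{lemma}\label{trivial}
The ruled points form a constructible set. There is a constant $\delta_1$ such that, for every ruled $\tau$, every $y\in\cU_\tau$ and every line bundle on $\widetilde\cU_\tau$, there is a polynomial $G$ of degree at most $\delta_1$ in the coordinates of $\cU$ with $G(y)\ne0$, for which the line bundle is trivial over $\{G\ne0\}$.
\end{lemma}
\begin{proof}
By resolution of singularities and noetherian induction, the components of the fibers $\widetilde\cU_\tau$ can be compactified in finitely many smooth projective families over connected bases. Ruledness is constant in each family, which gives the first assertion.

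On a ruled surface, all classes in $H^2(\ZZ)$ are algebraic. Choose generators of this group on one fiber of a family, including the polarization, and transport them along paths to the other fibers. Line bundles with fixed Hilbert polynomial form a bounded family. So, after adding a fixed multiple of the polarization to the generators, and keeping a very ample polarization among them, all line bundles in these classes may be assumed very ample. These line bundles generate the Picard group, and every element is an integral combination of a uniformly bounded number of them.

Represent each of the bundles needed by a curve which misses the two points over $y$. The images of these curves in $\cU_\tau$ are closed, miss $y$, and have uniformly bounded total degree. So they lie on a hypersurface of uniformly bounded degree which misses $y$.
\end{proof}

We now fix $\delta\ge7$ with the following property. On the surface $Y_b$ belonging to any $K$-point of any $T^\circ$, and for any $G\ne0$ of degree at most $\delta_1$, the function $1/G$ and the coordinates of $\cU$ are quotients of sections of $\delta A$ with a common denominator. This is possible, because the coordinates vary in finitely many algebraic families. The number $\delta$ depends only on the charts.

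\begin{lemma}\label{lattice}
There is a $k_0$ such that, for each $k\ge k_0$ and for infinitely many odd $a$, there is a general datum $(Y,P)$ with the following properties. The surface $Y$ occurs in the family over $B$, the class $L-\delta A$ lies in the chamber of $A$, and $P$ is primitive with $P^2=-4a^2$.
\end{lemma}
\begin{proof}
We work over a small ball in $B$, where the lattices are constant. Write $A=(\alpha,\beta,\xi)\in U\oplus E_8$. We have $\xi\ne0$, since $A$ lies in a chamber. Define $s>0$ by $s^2A^2=2k-2$. The vectors of $E_8$ of a given large even norm are equidistributed in direction \cite{Po}. So, for all large $k$, there are classes $L=(\lfloor s\alpha\rfloor,\lfloor s\beta\rfloor,x)$ with $L^2=2k-2$, such that $L/s\to A$. For $k\ge k_0$, the class $L-\delta A$ lies in the chamber of $A$, and $L$ is very ample. Fix such a $k$.

The periods over our ball contain an open set $\Omega$. The nonzero $\lambda\in\Lambda^-_{\mathbb R}$ with $\lambda^\perp\cap\Omega\ne\emptyset$ form an open cone of negative vectors. The quadric $\{\lambda^2=-4\}$ has the rational point $e-2f$, so it satisfies weak approximation. Hence a bounded part of the cone contains infinitely many of its rational points which are congruent to $e-2f$ modulo $2\Lambda^-\otimes\ZZ_2$. Their denominators $a$ are odd and unbounded. Clearing them, we get primitive vectors $\lambda\in\Lambda^-$ with $\lambda^2=-4a^2$ and $\pi_*\lambda=K_Y$.

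At a very general point of $\lambda^\perp\cap\Omega$, we have $\Pic(X)\cap\Lambda^-=\ZZ\lambda$. Let $P$ be the line bundle of class $\lambda$. For a curve $\Gamma$ of degree at most $2H^2$, the class $\Gamma-\sigma\Gamma$ is a multiple of $\lambda$. By \eqref{star}, it is zero once $a$ is large. Then $P\cdot\Gamma=0$.
\end{proof}

Fix such a datum. Choose a smooth irreducible variety $\Sigma$ with a family of general data which is dense in its deformation class, and whose surfaces and K3 covers are pulled back by a morphism $\Sigma\to B$. This is possible, because $A$ deforms with $Y$ and the family over $B$ is complete.

\begin{prop}\label{bad}
There is a $j_0$ with the following property. Let $(Y,P)$ be given by a $K$-point of $\Sigma$, and let $j\ge j_0$ be odd. If the module of $(Y,P^j)$ has a limit in $\SM$, then $X$ has good reduction.
\end{prop}
\begin{proof}
We begin with the choice of $j_0$. For each chart, embed $\Sigma\times_BT^\circ$ as a dense open subset into a smooth scheme which is proper over $T$. Cover this scheme by finitely many affine open sets $T'$. The scheme $\widetilde\cU'=\widetilde\cU\times_TT'$ is smooth and affine. So $P$ extends to a line bundle on it.

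Let $\tau\in T'$ be ruled, and let $y\in\cU_\tau$. Take $G$ as in Lemma \ref{trivial}. A trivializing section over $\{G\neq 0\}$, multiplied by a power of $G$, is regular on $\widetilde\cU_\tau$ and lifts to $\widetilde\cU'$. Thus:
\begin{equation}\label{sec}
\parbox{0.82\textwidth}{There are $s\in H^0(\widetilde\cU',P)$ and $G$ of degree at most $\delta_1$, such that $G(y)\ne0$ and $s$ has no zero on $\widetilde\cU_\tau\cap\{G\ne0\}$.}
\end{equation}
Exhaust $H^0(\widetilde\cU',P)$ by an increasing sequence of finite dimensional subspaces. The pairs $(\tau,y)$ for which $s$ can be found in a given subspace form a constructible set. Since $\CC$ is uncountable, one subspace works for all pairs with $\tau$ ruled. On the fibers over $\Sigma\times_BT^\circ$, the closures of the divisors of its nonzero sections have degree at most some constant $d$. We take $d$ valid for all charts and all $T'$, and choose $j_0$ large with $4a^2j_0>2d$.

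Now suppose that $X$ does not have good reduction. Let $w$ be the valuation of Lemma \ref{span}. Its stated property persists under finite extensions of $K$. Lemma \ref{charts} gives an $R$-point of some $T$ such that $w$ has a center on $\cU_R$. By properness, this point lifts to some $T'$, compatibly with the given $K$-point of $\Sigma$. Let $\tau$ be the image of the closed point.

Each component of $\widetilde\cU_\tau$ defines a divisorial valuation of $K(X)$ over that of $K$. On the regular model $\cX$, this valuation is either a component of $\cX_0$ or exceptional. In both cases its residue field is ruled, in the second by Abhyankar's theorem. So $\tau$ is ruled. Choose $y$ in the closure of the center of $w$, and $s$, $G$ as in \eqref{sec}, with $s$ in our subspace.

Let $\varphi$ run through $1/G$ and the coordinates of $\cU$. These functions satisfy $w(\varphi)\ge0$ and have a common denominator $g\in H^0(Y,\delta A)$. Multiply $g$ by a nonzero section of $L-\delta A$, and scale the product to a primitive element $u\in I_R$. Then $\varphi u\in I$, and Lemma \ref{span} gives $\varphi u\in I_R$. So all the $\varphi$ are regular on $\cY\cap\{u\ne0\}$, and they define a morphism
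\[
\cY\cap\{u\ne0\}\lra\cU_R\cap\{G\ne0\}.
\]

Let $D\subset X$ be the closure of the divisor of $s$ on $\widetilde\cU_K$. By \eqref{sec}, the image of the zero set of $s$ is a closed subset of $\cU_R\cap\{G\neq0\}$ which misses the special fiber. Hence the closure of $\pi(D)$ meets $\cY_0$ only inside $\{u=0\}$. Lemma \ref{tube} yields
\[
(jP+2H)\cdot D\ge0.
\]
On the other hand, the class of $D$ differs from $P$ by a combination of curves in $X\setminus\widetilde\cU_K$. These curves lie in $\{u=0\}$, so they are orthogonal to $P$, the datum being general. Therefore
\[
(jP+2H)\cdot D=jP^2+2H\cdot D\le-4a^2j+2d<0,
\]
a contradiction.
\end{proof}

\begin{thm}\label{component}
Let $(Y,P)$ be as in Lemma \ref{lattice}. For every sufficiently large odd $j$, the instanton bundles coming from the deformation class of $(Y,P^j)$ form a connected component of $\MI$, where $n=a^2j^2-k-1$. It is smooth of dimension $4n^2+8n+12$.
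\end{thm}
\begin{proof}
The value of $n$ is given by \eqref{n}. Let $\mathcal C\subset\SM$ be the set of Enriques modules coming from this deformation class. It is irreducible and invariant under $\GL(I)\times\Sp(W)$. By Propositions \ref{exist} and \ref{open}, it is non-empty, open and smooth.

A deformation of $P^j$ is the $j$-th power of a deformation of $P$. So the modules coming from $\Sigma$ form a dense constructible subset of $\mathcal C$. Every point in the closure of $\mathcal C$ is therefore the limit of the module of $(Y,P^j)$ for some $K$-point of $\Sigma$. By Proposition \ref{bad}, the K3 surface has good reduction. By Proposition \ref{good}, the limit lies in $\mathcal C$. Thus $\mathcal C$ is also closed.

The stable instanton bundles form a non-empty open subset of $\mathcal C$, by Proposition \ref{exist}. Its image in $\MI$ is irreducible, smooth, open and closed. Its dimension is $k^2+8+(2n+2)^2-k^2$.
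\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\ge k_0$. Lemma \ref{lattice} gives data $(Y_i,P_i)$, $i=1,\dots,c$, with distinct odd numbers $a_i$. Let $J$ be any sufficiently large odd common multiple of the $a_i$, and put $n=J^2-k-1$. By Theorem \ref{component}, each datum $(Y_i,P_i^{J/a_i})$ yields a connected component of $\MI$ of the required kind.

These components are distinct. Indeed, by Proposition \ref{open}, i), the instanton bundle determines the divisibility of $c_1(M)$ in $H^2(X,\ZZ)$, and this divisibility is $J/a_i$ on the $i$-th component.

Finally, the 't Hooft and the RS-instanton bundles form irreducible families of dimensions $5kn+4n^2$ and $(4n+2)k+4n^2+2n-4$ (\cite{CHMS}, Sections 4 and 5). Both numbers exceed $4n^2+8n+12$. So neither family meets one of our connected components.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADK} D.~Abramovich, J.~Denef, K.~Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. 142 (2013); arXiv:1010.6171.
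\bibitem{AO1} V.~Ancona, G.~Ottaviani, \emph{On moduli of instanton bundles on $\PP^{2n+1}$}, Pacific J. Math. 171 (1995), 343--351.
\bibitem{AO2} V.~Ancona, G.~Ottaviani, \emph{On the irreducible components of the moduli space of instanton bundles on $\PP^5$}, Geometry Seminars 1998--1999, Univ. Bologna, 2000.
\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Be} A.~Beauville, \emph{On the Brauer group of Enriques surfaces}, Math. Res. Lett. 16 (2009); arXiv:0902.3721.
\bibitem{CHMS} L.~Costa, N.~Hoffmann, R.M.~Mir\'o-Roig, A.~Schmitt, \emph{Rational families of instanton bundles on $\PP^{2n+1}$}, Algebr. Geom. 1 (2014); arXiv:1204.5077.
\bibitem{CO} L.~Costa, G.~Ottaviani, \emph{Nondegenerate multidimensional matrices and instanton bundles}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem{Di} C.~Dionisi, \emph{The tangent space at a special symplectic instanton bundle on $\PP^{2n+1}$}, Ann. Mat. Pura Appl. 175 (1998).
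\bibitem{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem{EFS} D.~Eisenbud, G.~Fl{\o}ystad, F.-O.~Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem{JV} M.~Jardim, M.~Verbitsky, \emph{Trihyperk\"ahler reduction and instanton bundles on $\CC\PP^3$}, Compos. Math. 150 (2014).
\bibitem{Ku} V.S.~Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Math. USSR Izv. 11 (1977).
\bibitem{OS} C.~Okonek, H.~Spindler, \emph{Mathematical instanton bundles on $\PP^{2n+1}$}, J. Reine Angew. Math. 364 (1986), 35--50.
\bibitem{PP} U.~Persson, H.~Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. 113 (1981).
\bibitem{Po} C.~Pommerenke, \emph{\"Uber die Gleichverteilung von Gitterpunkten auf $m$-dimensionalen Ellipsoiden}, Acta Arith. 5 (1959).
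\bibitem{SD} B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974).
\bibitem{Sa} S.~Salamon, \emph{Quaternionic structures and twistor spaces}, in: Global Riemannian geometry, Ellis Horwood, 1984.
\bibitem{SB} N.I.~Shepherd-Barron, \emph{Extending polarizations on families of K3 surfaces}, in: The birational geometry of degenerations, Birkh\"auser, 1983.
\bibitem{Ti} A.S.~Tikhomirov, \emph{Moduli of mathematical instanton vector bundles with odd $c_2$ on projective space}, Izv. Math. 76 (2012).
\end{thebibliography}
\end{document}
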